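\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumptionH}{\textbf{H}\hspace{-3pt}}
\newtheorem{assumptionA}{\textbf{A}\hspace{-3pt}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathrm{T}_\gamma}
\newcommand{\tT}{\tilde{\mathrm{T}}_\gamma}
\newcommand{\Rg}{R_\gamma}
\newcommand{\tRg}{\tilde{R}_\gamma}
\newcommand{\tx}{\tilde{x}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\BL}{\mathrm{BL}}
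\newcommand{\norm}[1]{\lVert #1\rVert}

\title{$\W_\infty$ contraction and perturbation bounds\\ for functional autoregressive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare two functional autoregressive processes with isotropic Gaussian noise and step size $\gamma$. The first is driven by a Lipschitz map that contracts only large distances, and the second by a map within $\gamma c_\infty$ of the first. Durmus, Eberle, Enfroy, Guillin and Monmarch\'e bounded the total variation distance and certain expected costs between their $k$-th iterates. Under the same assumptions, we show that these iterates can be coupled so as to be almost surely within $C\e^{-\lambda k\gamma}\norm{x-\tx}+C'c_\infty$ of each other, where $x,\tx$ are the starting points. We also bound their R\'enyi divergences of all orders, quadratically in $\norm{x-\tx}$ and $c_\infty$. The constants are explicit and do not depend on the dimension or on $\gamma$. As a consequence, a diffusion with additive isotropic noise and a one-sided Lipschitz drift that is contractive at large distances contracts every $\W_p$, $1\le p\le\infty$, in long time and at every temperature. The proof combines a two-point maximum principle with a Gaussian isoperimetric inequality for the iterates.
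\end{abstract}

\section{Introduction}

Fix $\sigma,\bar\gamma>0$. For $\gamma\in(0,\bar\gamma]$, consider the Markov chains on $\R^d$
\begin{equation}\label{eq:chains}
Y_{k+1}=\T(Y_k)+\sigma\sqrt\gamma\,Z_{k+1},\qquad
\tilde Y_{k+1}=\tT(\tilde Y_k)+\sigma\sqrt\gamma\,\tilde Z_{k+1},
\end{equation}
where $\T,\tT$ are Borel maps and each of $(Z_k)$, $(\tilde Z_k)$ is an i.i.d.\ standard Gaussian sequence. The model case is an Euler scheme $\T(y)=y+\gamma b(y)$, with $\tT$ built from an inexact evaluation of $b$. One wants to control the effect of this error on the law of the chain, uniformly in time and in $\gamma$.

Durmus, Eberle, Enfroy, Guillin and Monmarch\'e \cite{DEEGM} did so when $\T$ is Lipschitz and contracts large distances, and $\norm{\T-\tT}\le\gamma c_\infty$. Their work follows that of Eberle and Zimmer \cite{EZ} on diffusions. Their main result \cite[Theorem 4]{DEEGM} bounds the transport costs associated with $\mathbf 1_{r>0}$, $r$ and $\e^r-1$, where $r$ is the Euclidean distance, by an exponentially decaying term plus a multiple of $c_\infty$. For the Wasserstein distance $\W_p$ between the equilibria this gives the order $c_\infty^{1/p}$. It gives no bound on $\W_\infty$ or on the relative entropy.

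The exponent $1/p$ reflects a difficulty that is already present when $c_\infty=0$. Reflection couplings give contraction in $\W_1$ \cite{Eberle,EM}. For $p>1$ they leave a term $\norm{x-\tx}^{1/p}$ \cite{LuoWang}; see also \cite{Wang}. Contraction in $\W_p$ was proved by Monmarch\'e \cite{Mon23} for diffusions with large enough $\sigma$, and for $p=2$ by Liu, Majka and Monmarch\'e \cite{LMM} for their Euler schemes. Sharper criteria are given in \cite{Mon26}. That paper also shows that the synchronous coupling, on which these three works rely, cannot cover all cases, and it suggests that $\W_2$ contraction might fail for small $\sigma$. For Langevin diffusions, Lu and Wang \cite{LuWang} obtained exponentially decaying bounds on relative entropy and R\'enyi divergences, of order $\norm{x-\tx}$ at short distances. They state as open problems both the order $\norm{x-\tx}^2$ and contraction in $\W_p$.

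We show that no restriction on $\sigma$ or $p$ is needed. Under the assumptions of \cite{DEEGM}, Theorem~\ref{thm:main} gives a $\W_\infty$ bound that is linear in $\norm{x-\tx}$ and $c_\infty$, together with a bound that controls all R\'enyi divergences quadratically. It implies \cite[Theorem 4]{DEEGM}. Its continuous-time version answers the two questions of \cite{LuWang}. For small $\sigma$, it also improves the total variation bound: the constant in front of $c_\infty$ is, up to polynomial factors, the square root of the one given by the sticky coupling.

We do not construct a coupling of trajectories. We work with the distance $\Theta$ that underlies Gaussian differential privacy, introduced by Dong, Roth and Su \cite{DRS} and used for convex noisy gradient descent in \cite{BSA}. There are two main steps.

First, we prove that $\Theta$ is contracted. This amounts to a decaying Lipschitz bound on $x\mapsto\Phi^{-1}(\E_x f(Y_k))$, where $\Phi$ is the Gaussian distribution function. Under a curvature bound such estimates are due to Bakry and Ledoux \cite{BL}. Our tool is a two-point maximum principle in the manner of Andrews and Clutterbuck \cite{AC}. The cancellation in it is akin to the one in Borell's proof of the Ehrhard inequality \cite{Borell03}. Conforti \cite{Conforti} obtained related estimates for the logarithmic transform by reflection coupling.

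Second, we prove that the law of $Y_k$ satisfies a Gaussian isoperimetric inequality, uniformly in $k$, $\gamma$, $d$ and the starting point. The principle that concentration and short-time regularity together yield isoperimetry comes from the work of E.~Milman \cite{Milman} and Ledoux \cite{Ledoux11} on reversible diffusions. Here we need a version without reversibility. By Strassen's theorem, the isoperimetric inequality turns bounds on $\Theta$ into bounds on $\W_\infty$.

\section*{Outline of the work}
Section~\ref{sec:result} states the main theorem. Sections~\ref{sec:theta} and~\ref{sec:analysis} state the intermediate results and deduce the theorem from them. Section~\ref{sec:cont} treats diffusions and gives lower bounds on the constants. Section~\ref{sec:appli} returns to the statistical example of \cite{DEEGM}. The longer proofs are in Section~\ref{sec:proofs}.

\section*{Notation and convention}
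The letter $\xi$ denotes a standard real Gaussian variable, with density $\varphi$ and distribution function $\Phi$. The letter $Z$ denotes an independent standard Gaussian vector in $\R^d$. For $w\in\R$, $\theta\ge0$ and $p\in[0,1]$, set
\[
\chi(w)=2\Phi(w/2)-1,\qquad \Psi_\theta(p)=\Phi(\Phi^{-1}(p)+\theta),\qquad I(p)=\varphi(\Phi^{-1}(p)),
\]
with values at $p=0,1$ defined by continuity. The function $\chi$ is odd, increasing, and concave on $[0,\infty)$. The function $\Psi_\theta$ is increasing and concave, since $\Psi_\theta'(p)=\exp(-\theta\Phi^{-1}(p)-\theta^2/2)$. We write $\BL$ for the bounded Lipschitz functions on $\R^d$, and $\A^r=\{x:\operatorname{dist}(x,\A)\le r\}$.

For $p\in[1,\infty]$, $\W_p(\mu,\nu)$ is the infimum of the $\mathrm L^p$ norm of $\norm{X-X'}$ over $X\sim\mu$, $X'\sim\nu$. We set $\norm{\mu-\nu}_{\mathrm{TV}}=\sup_\A|\mu(\A)-\nu(\A)|$. For $q>1$, $\mathcal R_q(\mu|\nu)=(q-1)^{-1}\log\int(\dd\mu/\dd\nu)^q\dd\nu$ is the R\'enyi divergence, and $\mathcal R_1$ is the relative entropy.

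\section{Comparison of the two chains}

\subsection{Main result}\label{sec:result}

Let $\Rg$ and $\tRg$ be the Markov kernels of the two chains in \eqref{eq:chains}.

\begin{assumptionH}
There are $R_1,L\ge0$ and $m\in(0,1/\bar\gamma]$ such that, for $\gamma\in(0,\bar\gamma]$ and $x,y\in\R^d$,
\[
\norm{\T(x)-\T(y)}\le
\begin{cases}
(1+\gamma L)\norm{x-y}&\text{if }\norm{x-y}\le R_1,\\
(1-\gamma m)\norm{x-y}&\text{if }\norm{x-y}>R_1.
\end{cases}
\]
\end{assumptionH}

\begin{assumptionH}
There is $c_\infty\ge0$ such that $\norm{\T(x)-\tT(x)}\le\gamma c_\infty$ for $\gamma\in(0,\bar\gamma]$ and $x\in\R^d$.
\end{assumptionH}

These conditions are implied by the assumptions of the same names in \cite{DEEGM}. Under them, each kernel satisfies a geometric drift condition for $1+\norm{x}$, and compact sets are small. Hence $\delta_x\Rg^k$ and $\delta_x\tRg^k$ converge in total variation to unique invariant laws $\pi_\gamma$ and $\tilde\pi_\gamma$; compare \cite[Propositions 1 and 3]{DEEGM}.

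For probability measures $\mu,\nu$ on a Euclidean space, define
\[
\Theta(\mu,\nu)=\inf\{\theta\ge0:\ \mu(\A)\le\Psi_\theta(\nu(\A))\text{ for all Borel sets }\A\}\in[0,\infty].
\]
By the Neyman--Pearson lemma,
\begin{equation}\label{eq:NP}
\Theta\big(\mathbf N(x,\beta^2\mathrm{Id}),\mathbf N(y,\beta^2\mathrm{Id})\big)=\norm{x-y}/\beta .
\end{equation}
Thus $\Theta(\mu,\nu)\le\theta$ says that $\mu$ and $\nu$ are at least as hard to distinguish as $\mathbf N(\theta,1)$ and $\mathbf N(0,1)$.

Our bounds use the following constants, whose numerical factors are not optimized:
\begin{equation}\label{eq:const}
\begin{gathered}
M=L+m,\qquad a=1+\bar\gamma M,\qquad H=\frac{a^3MR_1^2}{4\sigma^2},\qquad
\lambda=\frac{m}{1+(aM/m)\e^{H}},\\
K=\frac{10\sqrt{aM}}{\sigma},\qquad
c=\frac4\sigma\sqrt{\frac{\log(aM/\lambda)}{\lambda}},\qquad
J=\frac{3500\,a\sigma}{\sqrt m}(1+H)^{5/2}\e^{H}.
\end{gathered}
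\end{equation}
They do not depend on $d$, $\gamma$ or $c_\infty$.

\begin{theorem}\label{thm:main}
Assume \textbf{H}1 and \textbf{H}2. For all $\gamma\in(0,\bar\gamma]$, $k\ge1$ and $x,\tx\in\R^d$,
\begin{align}
\W_\infty(\delta_x\Rg^k,\delta_{\tx}\tRg^k)&\le JK\e^{-\lambda k\gamma}\norm{x-\tx}+Jc\,c_\infty,\label{eq:mainW}\\
\Theta(\delta_x\Rg^k,\delta_{\tx}\tRg^k)&\le \frac{K\e^{-\lambda k\gamma}}{\sqrt{1\wedge Mk\gamma}}\norm{x-\tx}+c\,c_\infty.\label{eq:mainT}
\end{align}
If $\theta$ is the right-hand side of \eqref{eq:mainT}, then the total variation distance between the two laws is at most $\theta/\sqrt{2\pi}$. Their R\'enyi divergence of any order $q\ge1$, in either direction, is at most $q\theta^2/2$. At equilibrium,
\[
\W_\infty(\pi_\gamma,\tilde\pi_\gamma)\le Jc\,c_\infty,\qquad
\Theta(\pi_\gamma,\tilde\pi_\gamma)\le c\,c_\infty,\qquad
\mathcal R_q(\tilde\pi_\gamma|\pi_\gamma)\le qc^2c_\infty^2/2 .
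\]
\end{theorem}

The coupling behind \eqref{eq:mainW} depends on $k$. We do not claim that one coupling of the trajectories achieves the bound at all times.

Taking $c_\infty=0$ gives contraction in every $\W_p$. The usual telescoping argument (see for instance \cite{RS}) then handles perturbations that are small only on average.

\begin{corollary}\label{cor:Wp}
Assume \textbf{H}1. For $p\in[1,\infty]$, $\gamma\in(0,\bar\gamma]$, $k\ge0$ and all initial laws $\mu,\nu$,
\[
\W_p(\mu\Rg^k,\nu\Rg^k)\le JK\e^{-\lambda k\gamma}\,\W_p(\mu,\nu).
\]
Moreover, for any Borel map $\tT$,
\[
\W_p(\nu\Rg^k,\nu\tRg^k)\le JK\sum_{j=0}^{k-1}\e^{-\lambda(k-1-j)\gamma}\,\norm{\T-\tT}_{\mathrm L^p(\nu\tRg^j)} .
\]
\end{corollary}

\begin{proof}
For $p<\infty$, the first bound follows from \eqref{eq:mainW} with $\tT=\T$ and the convexity of $\W_p^p$. Then let $p\to\infty$. For the second, apply the first to the initial laws $\nu\tRg^j\Rg$ and $\nu\tRg^{j}\tRg$ over $k-1-j$ steps. Couple these two laws by using the same noise, and sum over $j$.
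\end{proof}

\begin{remark}\label{rem:recover}
Theorem~\ref{thm:main} implies the three bounds of \cite[Theorem 4]{DEEGM}, on the whole range $\gamma\le\bar\gamma$. For $\W_1$ this is immediate. For total variation, use \eqref{eq:mainT} if $Mk\gamma\ge1$, and the bound $1\le\e^{1-\lambda k\gamma}$ otherwise.

For the exponential cost, put $r=\norm{x-\tx}$, $w=\W_\infty(\delta_x\Rg^k,\delta_{\tx}\Rg^k)$ and $w'=Jc\,c_\infty$. We have $w\le JK\e^{-\lambda k\gamma}r$, and also $w\le aR_1+\e^{-mk\gamma}r$ by \eqref{eq:coarse} below. It follows that $\e^w-1\le JK\e^{aR_1}\e^{-\lambda k\gamma}\e^r$. Indeed, if $mk\gamma\ge1$ we use $\e^w-1\le w\e^w$ and $r\e^{r/\e}\le\e^r$, and otherwise we use $\e^w\le\e^{aR_1+r}$. The cost is at most $\e^{w+w'}-1\le\e^{w'}(\e^w-1+w')$, which has the required form.
\end{remark}

\subsection{The distance $\Theta$ and a two-point comparison}\label{sec:theta}

For $u\in\BL$, write $\langle u\rangle_\mu=\Phi^{-1}(\int\Phi(u)\,\dd\mu)$. The next lemma gathers facts that are in substance known from \cite{DRS}. In particular, (d) is an instance of their composition theorem.

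\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item[(a)] $\Theta(\mu,\nu)=\sup_{u\in\BL}\{\langle u\rangle_\mu-\langle u\rangle_\nu\}$. Hence $\Theta$ is symmetric, satisfies the triangle inequality, and is lower semicontinuous under weak convergence.
\item[(b)] If $P,P'$ are Markov kernels and $\Theta(\delta_yP,\delta_yP')\le\theta$ for all $y$, then $\Theta(\mu P,\mu P')\le\theta$ for all $\mu$.
\item[(c)] $\norm{\mu-\nu}_{\mathrm{TV}}\le\Theta(\mu,\nu)/\sqrt{2\pi}$, and $\mathcal R_q(\mu|\nu)\le q\Theta(\mu,\nu)^2/2$ for $q\ge1$.
\item[(d)] Under \textbf{H}2, $\Theta(\delta_x\tRg^n,\delta_x\Rg^n)\le c_\infty\sqrt{n\gamma}/\sigma$ for all $x$ and $n\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}See Section~\ref{sec:p-theta}.\end{proof}

Let $v:[0,\infty)\to[0,\infty)$ be Lipschitz with $v(0)=0$. We call $v$ a \emph{modulus} for $u\in\BL$ if
\[
\chi\big(u(x)-u(y)\big)\le v(\norm{x-y})\qquad\text{for all }x,y\in\R^d.
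\]
For example, $\chi(\cdot/\beta)$ is a modulus for $u$ exactly when $u$ is $\beta^{-1}$-Lipschitz. Extend $v$ to an odd function on $\R$, and set for $t\ge0$
\[
\mathcal G_tu(x)=\Phi^{-1}\big(\E\,\Phi(u(x+\sqrt t\,Z))\big),\qquad
\mathcal D_tv(r)=\E\,v(r+2\sqrt t\,\xi).
\]
The linear operator $\mathcal D_t$ describes the distance between two Brownian motions coupled by reflection. When $c_\infty=0$, the sticky kernel of \cite{DEEGM} is, in their notation, $Q_\gamma v=(\mathcal D_{\sigma^2\gamma}v)\circ\tau_\gamma$. The point of the next result is that $\mathcal D_t$ also controls the nonlinear operator $\mathcal G_t$.

\begin{proposition}\label{prop:twopoint}
If $v$ is a modulus for $u\in\BL$, then $\mathcal D_tv$ is a modulus for $\mathcal G_tu\in\BL$ for every $t\ge0$.
\end{proposition}
\begin{proof}See Section~\ref{sec:p-twopoint}.\end{proof}

\subsection{Contraction and isoperimetry}\label{sec:analysis}

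Throughout this section, $\gamma\in(0,\bar\gamma]$, $k\ge1$ and $x,y\in\R^d$. Applying Proposition~\ref{prop:twopoint} to a suitable concave modulus gives contraction in $\Theta$.

\begin{proposition}\label{prop:contr}
Under \textbf{H}1, $\ \Theta(\delta_x\Rg^k,\delta_y\Rg^k)\le K(1\wedge Mk\gamma)^{-1/2}\e^{-\lambda k\gamma}\norm{x-y}$.
\end{proposition}
\begin{proof}See Section~\ref{sec:p-contr}.\end{proof}

To compare $\Rg^k$ with $\tRg^k$, we use Proposition~\ref{prop:contr} for the errors made long ago and Lemma~\ref{lem:theta}(d) for the recent ones. This is why $c$ scales like $\lambda^{-1/2}$ and not $\lambda^{-1}$.

\begin{proposition}\label{prop:pert}
Under \textbf{H}1 and \textbf{H}2, $\ \Theta(\delta_x\Rg^k,\delta_x\tRg^k)\le c\,c_\infty$.
\end{proposition}
\begin{proof}See Section~\ref{sec:p-pert}.\end{proof}

The last ingredient is the isoperimetric inequality.

\begin{theorem}\label{thm:iso}
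Assume \textbf{H}1, and let $\mu=\delta_x\Rg^k$ or $\mu=\pi_\gamma$. For every closed $\A\subset\R^d$ and $\theta\ge0$,
\begin{equation}\label{eq:iso}
\mu(\A^{J\theta})\ge\Psi_\theta(\mu(\A)).
\end{equation}
\end{theorem}
\begin{proof}See Section~\ref{sec:p-iso}.\end{proof}

Inequality \eqref{eq:iso} is known to imply the log-Sobolev inequality $\operatorname{Ent}_\mu(f^2)\le2J^2\int\norm{\nabla f}^2\dd\mu$; see \cite{BM,Ledoux00}. This may be compared with the Poincar\'e inequality of \cite{LMM}, which requires large $\sigma$, and with the log-Sobolev inequalities for non-reversible diffusions in \cite{MW}. The consequence we need is a different one.

\begin{corollary}\label{cor:strassen}
Under \textbf{H}1, $\ \W_\infty(\delta_x\Rg^k,\nu)\le J\,\Theta(\delta_x\Rg^k,\nu)$ for every probability measure $\nu$.
\end{corollary}

\begin{proof}
Let $\mu=\delta_x\Rg^k$ and suppose that $\theta=\Theta(\nu,\mu)$ is finite. For closed $\A$ we have $\nu(\A)\le\Psi_\theta(\mu(\A))\le\mu(\A^{J\theta})$. By Strassen's theorem \cite[Theorem 11]{Strassen}, if $\nu(\A)\le\mu(\A^r)$ for all closed $\A$, then $\W_\infty(\mu,\nu)\le r$.
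\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the triangle inequality through $\delta_{\tx}\Rg^k$. Propositions~\ref{prop:contr} and~\ref{prop:pert} give \eqref{eq:mainT}. Combined with Corollary~\ref{cor:strassen}, they give $\W_\infty(\delta_{\tx}\Rg^k,\delta_{\tx}\tRg^k)\le Jc\,c_\infty$ and, if $Mk\gamma\ge1$,
\[
\W_\infty(\delta_x\Rg^k,\delta_{\tx}\Rg^k)\le JK\e^{-\lambda k\gamma}\norm{x-\tx}.
\]
If $Mk\gamma<1$, the last bound follows by driving both chains with the same noise, since $(1+\gamma L)^k\le\e^{2-\lambda k\gamma}$ and $JK\ge\e^2$. This proves \eqref{eq:mainW}. The remaining claims follow from Lemma~\ref{lem:theta}(c) and, as $k\to\infty$, from the lower semicontinuity of $\Theta$ and $\W_\infty$.
\end{proof}

\paragraph{Discussion of the constants.}
\begin{enumerate}
\item[(1)] If $L=R_1=0$, then $\lambda$, $c$ and $Jc$ equal $m$, $1/(\sigma\sqrt m)$ and $1/m$ up to numerical factors. These orders are attained for $d=1$, $\T(y)=(1-\gamma m)y$ and $\tT=\T+\gamma c_\infty$. In that case $\W_\infty(\pi_\gamma,\tilde\pi_\gamma)=c_\infty/m$ and $\Theta(\pi_\gamma,\tilde\pi_\gamma)=c_\infty\sqrt{2-\gamma m}/(\sigma\sqrt m)$.
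\item[(2)] Suppose $L,R_1>0$ and set $H_0=LR_1^2/(4\sigma^2)$. Let $\bar\gamma\to0$ and then $\sigma\to0$. We may replace $m$ by $m\wedge(\sigma^2/R_1^2)$ in \textbf{H}1, so that $H\le H_0+1/4$ at $a=1$. Up to powers of $\sigma$,
\[
\lambda\approx\e^{-H_0},\qquad J\approx\e^{H_0},\qquad c\approx\e^{H_0/2},\qquad Jc\approx\e^{3H_0/2}.
\]
To first order in $c_\infty$, the total variation bound of \cite{EZ} has a constant of order $\e^{H_0}$ under these assumptions, and the one of \cite[Theorem 11]{DEEGM} is larger. Example~\ref{ex:well} shows that the exponents of $\lambda$ and $J$ are optimal. For $Jc$ it only shows that the best exponent lies between $H_0$ and $3H_0/2$. We do not know the best exponents for $c$ and $Jc$.
\end{enumerate}

\section{Continuous-time limit}\label{sec:cont}

\begin{assumptionA}
The maps $b,\tilde b:\R^d\to\R^d$ are continuous and $\sup\norm{b-\tilde b}\le c_\infty$. There are $R_1,L\ge0$ and $m>0$ such that $\langle b(x)-b(y),x-y\rangle$ is at most $L\norm{x-y}^2$ for all $x,y$, and at most $-m\norm{x-y}^2$ when $\norm{x-y}>R_1$.
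\end{assumptionA}

Under \textbf{A}1, the equations $\dd X_t=b(X_t)\dd t+\sigma\dd B_t$ and $\dd\tilde X_t=\tilde b(\tilde X_t)\dd t+\sigma\dd B_t$ have unique weak solutions, which do not explode \cite[Theorem 10.2.2]{SV}. Both diffusions are elliptic and dissipative, hence ergodic. Let $P_t,\tilde P_t$ be their semigroups and $\pi,\tilde\pi$ their invariant laws.

\begin{theorem}\label{thm:cont}
Assume \textbf{A}1, and define $\lambda,K,c,J$ by \eqref{eq:const} with $a=1$. For $t>0$ and $x,\tx\in\R^d$,
\begin{align*}
\W_\infty(\delta_xP_t,\delta_{\tx}\tilde P_t)&\le JK\e^{-\lambda t}\norm{x-\tx}+Jc\,c_\infty,\\
\Theta(\delta_xP_t,\delta_{\tx}\tilde P_t)&\le K(1\wedge Mt)^{-1/2}\e^{-\lambda t}\norm{x-\tx}+c\,c_\infty .
\end{align*}
The measures $\delta_xP_t$ and $\pi$ satisfy \eqref{eq:iso}. For all $p\in[1,\infty]$, $q\ge1$ and initial laws $\mu,\nu$,
\begin{equation}\label{eq:open}
\W_p(\mu P_t,\nu P_t)\le JK\e^{-\lambda t}\W_p(\mu,\nu),\qquad
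\mathcal R_q(\delta_xP_t|\delta_{\tx}P_t)\le\frac{qK^2\e^{-2\lambda t}}{2(1\wedge Mt)}\norm{x-\tx}^2 .
\end{equation}
\end{theorem}

\begin{proof}
For $\gamma L<1$, the map $\mathrm{Id}-\gamma b$ is continuous and strongly monotone, hence bijective. Let $\T$ be its inverse, and let $\tT=\T+\gamma(\tilde b-b)$. Put $r=\norm{x-y}$ and $r'=\norm{\T(x)-\T(y)}$. Taking the scalar product of $x-y$ with $\T(x)-\T(y)$ gives $(1-\gamma L)r'\le r$, and $(1+\gamma m)r'\le r$ if $r'>R_1$. The latter inequality therefore holds whenever $r>(1+\gamma m)R_1$. So, for this value of $\gamma$, the inequalities in \textbf{H}1 and \textbf{H}2 hold with parameters
\[
L/(1-\gamma L),\qquad m/(1+\gamma m),\qquad(1+\gamma m)R_1,\qquad c_\infty .
\]
Our proofs involve one step size at a time, so Theorems~\ref{thm:main} and~\ref{thm:iso} apply with $\bar\gamma=\gamma$. As $\gamma\to0$, their constants tend to those in the statement.

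Since $x=\T(x-\gamma b(x))$, we have $\norm{\T(x)-x}\le\gamma\norm{b(x)}/(1-\gamma L)$. Hence $(\T-\mathrm{Id})/\gamma=b\circ\T\to b$ and $(\tT-\mathrm{Id})/\gamma\to\tilde b$ locally uniformly. By the diffusion approximation theorem \cite[Theorem 11.2.3]{SV}, $\delta_xR_{t/k}^k\to\delta_xP_t$ and $\delta_{\tx}\tilde R_{t/k}^k\to\delta_{\tx}\tilde P_t$ weakly. The first two bounds follow by lower semicontinuity.

Next, let $\mu_n\to\mu$ weakly, where $\mu_n$ satisfies \eqref{eq:iso} with constant $J_n\to J$. For $\varepsilon>0$, the portmanteau theorem gives
\[
\mu(\A^{J\theta+2\varepsilon})\ge\limsup_n\mu_n(\A^{J_n\theta+\varepsilon})\ge\Psi_\theta\big(\liminf_n\mu_n(\A^\varepsilon)\big)\ge\Psi_\theta(\mu(\A)).
\]
Letting $\varepsilon\to0$ yields \eqref{eq:iso} for $\delta_xP_t$, and then for $\pi$. Finally, \eqref{eq:open} follows from the case $\tilde b=b$, by the argument of Corollary~\ref{cor:Wp} and by Lemma~\ref{lem:theta}(c).
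\end{proof}

The two bounds in \eqref{eq:open} answer the questions of \cite{LuWang} recalled in the introduction. They are consistent with the negative results of \cite{Mon26}, which concern either the synchronous coupling or the limit $t\to0$.

\begin{example}\label{ex:well}
Let $d=1$ and $L,R_1>0$. For $\varrho\in(0,R_1/2)$, set
\[
b(x)=Lx-\frac{MR_1}{R_1-2\varrho}\operatorname{sign}(x)(|x|-\varrho)_+,\qquad\tilde b=b+c_\infty .
\]
For $r=x-y>0$ we have $b(x)-b(y)\le Lr-MR_1(r-2\varrho)_+/(R_1-2\varrho)$, so \textbf{A}1 holds. The density $p$ of $\pi$ is even, and the density of $\tilde\pi$ is proportional to $\e^{2c_\infty x/\sigma^2}p(x)$. As $\varrho\uparrow R_1/2$, the ratio $p(x)/p(0)$ tends to $\e^{Lx^2/\sigma^2}\mathbf 1_{|x|<R_1/2}$ almost everywhere, under a Gaussian envelope.

The distance $\W_\infty(\pi,\tilde\pi)$ is at least the distance between the medians. Differentiating the median of $\tilde\pi$ at $c_\infty=0$ gives
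\[
\liminf_{c_\infty\to0}\frac{\W_\infty(\pi,\tilde\pi)}{c_\infty}\ge\frac2{\sigma^2}\int_0^\infty x\,\frac{p(x)}{p(0)}\,\dd x\ \xrightarrow[\varrho\uparrow R_1/2]{}\ \frac{\e^{H_0}-1}{L}.
\]
Now let $\varrho\uparrow R_1/2$ and then $\sigma\to0$, so that $p(0)=\e^{-H_0(1+o(1))}$. Taking $\A=(-\infty,0]$ and $\theta\to0$ shows that any constant in \eqref{eq:iso} is at least $\varphi(0)/p(0)$. Since the diffusion is reversible, any rate of $\W_1$ contraction is at most its spectral gap. The test function $(-1)\vee(x/\sigma)\wedge1$ shows that this gap is $O(\sigma p(0))$.
\end{example}

\section{An application in Bayesian statistics}\label{sec:appli}

In \cite[Section 4]{DEEGM}, the unadjusted Langevin algorithm samples the posterior law of the parameter of an ODE. The gradient is computed by a solver of order $\alpha$ with step $h$. Under the assumptions \textbf{AO}1--\textbf{AO}4 of that paper, and for small $\bar\gamma$ and $h$, it is shown there that \textbf{H}1 and \textbf{H}2 hold with $c_\infty=C_0h^\alpha$, where $C_0,L,m,R_1$ do not depend on $h$. Let $\tilde\pi_{\gamma,h}$ be the invariant law of the inexact algorithm. Theorem~\ref{thm:main} gives
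\[
\W_\infty(\pi_\gamma,\tilde\pi_{\gamma,h})\le JcC_0h^\alpha,\qquad
\mathcal R_q(\tilde\pi_{\gamma,h}|\pi_\gamma)\le q(cC_0)^2h^{2\alpha}/2 .
\]
In particular, the solver moves every quantile of every coordinate by at most $JcC_0h^\alpha$. The resulting error on the endpoints of an equal-tailed credible interval is thus $O(h^\alpha)$, uniformly in the level of the interval.

\section{Postponed proofs}\label{sec:proofs}

Decreasing $a$ in \eqref{eq:const} increases $\lambda$ and decreases $K$, $c$ and $J$. We may therefore fix $\gamma$ and take $a=1+\gamma M$ throughout this section. Define $s,s_n>0$, for $n\ge1$, by
\begin{equation}\label{eq:s}
s^2=\frac{\sigma^2\gamma}{a^2-1}=\frac{\sigma^2}{(1+a)M},\qquad s_n^2=s^2(1-a^{-2n}).
\end{equation}
Then
\begin{equation}\label{eq:s-rel}
s^2+\sigma^2\gamma=a^2s^2,\qquad \sigma^2\gamma=a^2s_1^2,\qquad s_n^2+\sigma^2\gamma=a^2s_{n+1}^2,\qquad\frac{a^2R_1^2}{8s^2}\le H .
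\end{equation}

\subsection{Proof of Lemma~\ref{lem:theta}}\label{sec:p-theta}

(a) Suppose that $\Theta(\mu,\nu)\le\theta$. For a Borel function $f$ with values in $[0,1]$, Jensen's inequality gives
\[
\mu(f)=\int_0^1\mu(f>t)\,\dd t\le\int_0^1\Psi_\theta(\nu(f>t))\,\dd t\le\Psi_\theta(\nu(f)).
\]
With $f=\Phi(u)$, this reads $\langle u\rangle_\mu-\langle u\rangle_\nu\le\theta$. The converse holds because every indicator function is a limit in $\mathrm L^1(\mu+\nu)$ of functions $\Phi(u)$ with $u\in\BL$. Symmetry follows from $\langle-u\rangle_\mu=-\langle u\rangle_\mu$. The other two properties are immediate from the formula.

(b) Integrate $P(y,\A)\le\Psi_\theta(P'(y,\A))$ against $\mu$ and use Jensen's inequality.

(c) Let $\theta=\Theta(\mu,\nu)<\infty$. The first bound holds because $\Psi_\theta(p)-p\le\theta/\sqrt{2\pi}$. Since $\Psi_\theta(0)=0$, the measure $\mu$ has a density $\rho$ with respect to $\nu$. Put $\rho_\theta=\e^{\theta\xi-\theta^2/2}$. For $t>0$ and $p=\nu(\rho>t)$,
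\[
\int(\rho-t)_+\dd\nu\le\Psi_\theta(p)-tp=\E\big[(\rho_\theta-t)\mathbf 1_{\xi>-\Phi^{-1}(p)}\big]\le\E(\rho_\theta-t)_+ .
\]
For $q>1$, integrating against $q(q-1)t^{q-2}\dd t$ gives $\int\rho^q\dd\nu\le\E\rho_\theta^q=\e^{q(q-1)\theta^2/2}$. The case $q=1$ follows from $\mathcal R_1\le\mathcal R_q$ by letting $q\downarrow1$.

(d) Let $\theta_n=c_\infty\sqrt{n\gamma}/\sigma$. The claim is trivial for $n=0$. Assume that it holds for $n$ and all starting points. Fix $x$ and $\A$, and set
\[
\mathsf S=\big\{(z,t)\in\R^{d+1}:\ \Phi(t)\le\Rg^n(\T(x)+\sigma\sqrt\gamma z,\A)\big\},\qquad w=\frac{\tT(x)-\T(x)}{\sigma\sqrt\gamma}.
\]
Then $\Rg^{n+1}(x,\A)=\PP((Z,\xi)\in\mathsf S)$. By the induction hypothesis,
\[
\tRg^{n+1}(x,\A)\le\E\,\Psi_{\theta_n}\big(\Rg^n(\tT(x)+\sigma\sqrt\gamma Z,\A)\big)=\PP\big((Z+w,\xi-\theta_n)\in\mathsf S\big).
\]
Since $\norm w^2+\theta_n^2\le\theta_{n+1}^2$, we conclude by \eqref{eq:NP} in $\R^{d+1}$. \qed

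\subsection{Proof of Proposition~\ref{prop:twopoint}}\label{sec:p-twopoint}

Write $u_t=\mathcal G_tu$ and $v_t=\mathcal D_tv$. Both are jointly continuous for $t\ge0$ and smooth for $t>0$. We have $|u_t|\le\sup|u|$ and $u_t\in\BL$. The function $v_t$ is odd, and $|v_t'|$ is bounded by the Lipschitz constant of $v$. Also $v_t(r)\ge0$ for $r\ge0$, because the density of $r+2\sqrt t\,\xi$ at any $w>0$ is at least its density at $-w$. Since $\Phi(u_t)$ solves the heat equation and $\varphi'(w)=-w\varphi(w)$,
\begin{equation}\label{eq:pde}
\partial_tu_t=\tfrac12\Delta u_t-\tfrac12u_t\norm{\nabla u_t}^2,\qquad\partial_tv_t=2v_t'',\qquad\chi''(w)=-\tfrac w4\chi'(w).
\end{equation}

Suppose that the conclusion fails at some $(t_1,x_1,y_1)$. Then we can fix $\eta>0$ such that, for all small $\varepsilon>0$, the function
\[
F(t,x,y)=\chi\big(u_t(x)-u_t(y)\big)-v_t(\norm{x-y})-\eta t-\varepsilon(\norm x^2+\norm y^2)
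\]
is positive at that point. As $F\le1-\varepsilon(\norm x^2+\norm y^2)$, it attains a positive maximum over $[0,t_1]\times\R^{2d}$, at a point $(t,x,y)$ with $\varepsilon\norm x\le\sqrt\varepsilon$ and $\varepsilon\norm y\le\sqrt\varepsilon$. Positivity forces $t>0$ and $x\ne y$. Put
\[
r=\norm{x-y},\quad \mathbf e_1=\frac{x-y}r,\quad w=u_t(x)-u_t(y),\quad p=\nabla u_t(x),\quad q=\nabla u_t(y),\quad\alpha=\frac{v_t'(r)}{\chi'(w)}.
\]
Since $|w|\le2\sup|u|$, both $1/\chi'(w)$ and $\alpha$ are bounded independently of $\varepsilon$. The first-order conditions are $\chi'(w)p=v_t'(r)\mathbf e_1+2\varepsilon x$ and $\chi'(w)q=v_t'(r)\mathbf e_1-2\varepsilon y$. Hence
\begin{equation}\label{eq:first}
p=\alpha\mathbf e_1+O(\sqrt\varepsilon),\qquad q=\alpha\mathbf e_1+O(\sqrt\varepsilon).
\end{equation}

Complete $\mathbf e_1$ to an orthonormal basis $(\mathbf e_i)$, and let $S=\mathrm{Id}-2\mathbf e_1\mathbf e_1^{\mathsf T}$. For small $h$, the distance between $x+h\mathbf e_i$ and $y+hS\mathbf e_i$ is $r+2h$ if $i=1$, and $r$ otherwise. The second derivatives of $F$ along these $d$ lines are nonpositive. Summing them gives
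\[
\chi'(w)\{\Delta u_t(x)-\Delta u_t(y)\}+\chi''(w)\norm{p-Sq}^2-4v_t''(r)\le4d\varepsilon .
\]
The condition $\partial_tF\ge0$ and \eqref{eq:pde} give
\[
\eta\le\tfrac12\chi'(w)\big\{\Delta u_t(x)-\Delta u_t(y)-u_t(x)\norm p^2+u_t(y)\norm q^2\big\}-2v_t''(r).
\]
Combining these two inequalities with the formula for $\chi''$, we obtain
\[
\eta\le2d\varepsilon+\tfrac12\chi'(w)\Big\{\frac w4\norm{p-Sq}^2-u_t(x)\norm p^2+u_t(y)\norm q^2\Big\}.
\]
By \eqref{eq:first}, $p-Sq=2\alpha\mathbf e_1+O(\sqrt\varepsilon)$. The expression in braces is therefore $w\alpha^2-w\alpha^2+O(\sqrt\varepsilon)$. Letting $\varepsilon\to0$ gives $\eta\le0$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:contr}}\label{sec:p-contr}

Fix $u\in\BL$ and let $u_k(x)=\langle u\rangle_{\delta_x\Rg^k}$. Then $u_{k+1}=(\mathcal G_{\sigma^2\gamma}u_k)\circ\T\in\BL$. By Lemma~\ref{lem:theta}(a), it suffices to bound the Lipschitz constant of $u_k$ uniformly in $u$.

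The identity $\E\,\Phi(y+\beta\xi)=\Phi(y/\sqrt{1+\beta^2})$ shows that
\begin{equation}\label{eq:Dchi}
\mathcal D_t[\chi(\cdot/\beta)]=\chi\big(\cdot/\sqrt{\beta^2+t}\,\big),
\end{equation}
and $\mathcal D_t$ fixes linear functions. The family $\chi(\cdot/\beta)$ is also used in \cite{DM,DEEGM}, and the idea of contracting a concave function of the distance is that of \cite{Eberle,EM}.

\emph{Short times.} By \eqref{eq:NP} and \eqref{eq:s-rel}, and because $\T$ is $a$-Lipschitz, $u_1$ is $s_1^{-1}$-Lipschitz. Suppose that $u_n$ is $s_n^{-1}$-Lipschitz. Proposition~\ref{prop:twopoint}, \eqref{eq:Dchi} and \eqref{eq:s-rel} show that $\mathcal G_{\sigma^2\gamma}u_n$ is $(as_{n+1})^{-1}$-Lipschitz. Hence $u_{n+1}$ is $s_{n+1}^{-1}$-Lipschitz. By induction,
\begin{equation}\label{eq:short}
\Theta(\delta_x\Rg^n,\delta_y\Rg^n)\le\norm{x-y}/s_n,\qquad n\ge1 .
\end{equation}

\emph{A contracted modulus.} Define
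\[
f(r)=\chi(r/s)+\kappa r,\qquad\kappa=\frac{m\e^{-H}}{\sqrt{2\pi}\,aMs}.
\]
Then $f(r)\le f'(0)r=m\kappa r/\lambda$ and $\sqrt{2\pi}f'(0)\le2/s$. Moreover $\mathcal D_{\sigma^2\gamma}f(r)=\chi(r/(as))+\kappa r$. We claim that, with $r=\norm{x-y}$ and $r'=\norm{\T(x)-\T(y)}$,
\begin{equation}\label{eq:drift}
\mathcal D_{\sigma^2\gamma}f(r')\le f(r)-\gamma m\kappa r\le(1-\gamma\lambda)f(r).
\end{equation}
Only the first inequality needs proof. If $r>R_1$, it follows from $r'\le(1-\gamma m)r$. If $r\le R_1$, then $r'\le(a-\gamma m)r$, and $\chi'(r/s)=\varphi(r/(2s))\ge\e^{-H}/\sqrt{2\pi}$ by \eqref{eq:s-rel}. Concavity gives
\[
\chi\Big(\frac{r'}{as}\Big)\le\chi\Big(\frac rs\Big)-\frac{\gamma mr}{as}\chi'\Big(\frac rs\Big)\le\chi\Big(\frac rs\Big)-\gamma M\kappa r .
\]
Adding $\kappa r'\le\kappa r+\gamma L\kappa r$ proves \eqref{eq:drift}.

\emph{Iteration.} Let $1\le n\le k$. By concavity, $\chi(r/s_n)\le(s/s_n)f(r)$, so $(s/s_n)f$ is a modulus for $u_n$. Proposition~\ref{prop:twopoint} and \eqref{eq:drift} show by induction that $v=(s/s_n)\e^{-\lambda(k-n)\gamma}f$ is a modulus for $u_k$. At every point where the Lipschitz function $u_k$ is differentiable, this gives $\chi'(0)\norm{\nabla u_k}\le v'(0)$. So the Lipschitz constant of $u_k$ is at most
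\[
\sqrt{2\pi}\,v'(0)\le(2/s_n)\e^{-\lambda(k-n)\gamma}.
\]
Choose $n=k\wedge\lceil1/(\gamma M)\rceil$. Then $\lambda n\gamma\le\lambda a/M\le1$ and $Mn\gamma\ge1\wedge Mk\gamma$. Since $a^{2n}-1\ge n(a^2-1)$,
\[
\frac1{s_n^2}=\frac1{s^2}\Big(1+\frac1{a^{2n}-1}\Big)\le\frac{(1+a)M}{\sigma^2}+\frac1{\sigma^2n\gamma}\le\frac{3aM}{\sigma^2(1\wedge Mk\gamma)}.
\]
The result follows because $2\e\sqrt3<10$. \qed

\subsection{Proof of Proposition~\ref{prop:pert}}\label{sec:p-pert}

Since $\lambda\le m/2$, we have $\gamma\lambda\le1/2$ and $\ell:=\log(aM/\lambda)\ge\log2$. Let
\[
N=\lceil(\log15+\ell/2)/(\lambda\gamma)\rceil,
\]
so that $MN\gamma\ge1$. For $0\le j\le k$, set $\nu_j=\delta_x\tRg^{k-j}\Rg^j$. We must bound $\Theta(\nu_0,\nu_k)$. By Lemma~\ref{lem:theta}(b) and (d),
\[
\Theta(\nu_0,\nu_{N\wedge k})\le\frac{c_\infty\sqrt{N\gamma}}\sigma\le\frac{c_\infty}{\sigma\sqrt\lambda}\Big(\log15+\frac{\ell+1}2\Big)^{1/2}.
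\]

Let $N\le j<k$, and let $Y\sim\delta_x\tRg^{k-j-1}$ be independent of $Z$. The measures $\nu_j$ and $\nu_{j+1}$ are the averages of $\delta_{\tT(Y)+\sigma\sqrt\gamma Z}\Rg^j$ and $\delta_{\T(Y)+\sigma\sqrt\gamma Z}\Rg^j$. Hence \textbf{H}2, Proposition~\ref{prop:contr} and Lemma~\ref{lem:theta}(b) give $\Theta(\nu_j,\nu_{j+1})\le K\e^{-\lambda j\gamma}\gamma c_\infty$. Since $\gamma/(1-\e^{-\lambda\gamma})\le\gamma+1/\lambda\le3/(2\lambda)$,
\[
\Theta(\nu_{N\wedge k},\nu_k)\le\frac{3Kc_\infty}{2\lambda}\e^{-\lambda N\gamma}\le\frac{c_\infty}{\sigma\sqrt\lambda}.
\]
To conclude, note that $1+(\log15+(\ell+1)/2)^{1/2}\le4\sqrt\ell$ for $\ell\ge\log2$. \qed

\subsection{Proof of Theorem~\ref{thm:iso}}\label{sec:p-iso}

We use two classical results. The first is the Gaussian isoperimetric inequality \cite{Borell75,ST}: for a standard Gaussian vector $\mathbf Z$ of any dimension, a closed set $\mathsf S$ and $\theta\ge0$,
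\begin{equation}\label{eq:gauss}
\PP(\mathbf Z\in\mathsf S^\theta)\ge\Psi_\theta(\PP(\mathbf Z\in\mathsf S)).
\end{equation}
The second is Bobkov's inequality \cite{Bobkov}: for smooth $f:\R\to[0,1]$,
\[
I(\E f(\xi))\le\E\sqrt{I(f(\xi))^2+f'(\xi)^2}.
\]
If $f$ is also nondecreasing, then $\E|f'(\xi)|=\E[\xi f(\xi)]$, and so
\begin{equation}\label{eq:bobkov}
I(\E f(\xi))\le\E\,I(f(\xi))+\E[\xi f(\xi)].
\end{equation}
By mollification and dominated convergence, \eqref{eq:bobkov} holds for every nondecreasing $f:\R\to[0,1]$.

As a function of the noise, $Y_k$ may have a Lipschitz constant that grows exponentially with $k$. However, it is uniformly Lipschitz up to an additive error. The next lemma handles such functions.

\begin{lemma}\label{lem:coarse}
Let $D\ge2$, $B\ge1$, and let $\mathbf Z$ be a standard Gaussian vector. Let $U$ be a continuous real function with $|U(\mathbf z)-U(\mathbf z')|\le D+B\norm{\mathbf z-\mathbf z'}$ for all $\mathbf z,\mathbf z'$. Then
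\[
I\big(\E\,\Phi(U(\mathbf Z))\big)\le14\,BD^4\e^{D^2/8}\;\E\,\varphi(U(\mathbf Z)).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to dimension one.} Let $g(t)=\inf\{y:\PP(U(\mathbf Z)\le y)\ge\Phi(t)\}$. This function is finite and nondecreasing, and $g(\xi)$ has the law of $U(\mathbf Z)$. Put $\delta=1/(BD)\le1/2$ and $D'=D+1/D$, so that
\[
D'\le5D/4,\qquad D'^2\le D^2+9/4,\qquad(D'^2+\delta^2)/2\le D^2 .
\]
Applying \eqref{eq:gauss} to $\{U\le g(t)\}$ gives $\PP(U(\mathbf Z)\le g(t)+D')\ge\Phi(t+\delta)$. That is,
\begin{equation}\label{eq:incr}
0\le g(t+\delta)-g(t)\le D'\qquad\text{for all }t\in\R .
\end{equation}
Define
\[
E_0=\E\,\varphi(g(\xi)),\qquad E_1=\E\big[|\xi|\,\Phi(-|g(\xi)|)\big].
\]
Choose $t_0\in[-\infty,\infty]$ such that $g\le0$ on $(-\infty,t_0)$ and $g>0$ on $(t_0,\infty)$. For $t\ne t_0$ we have $|\Phi(g(t))-\mathbf 1_{t>t_0}|=\Phi(-|g(t)|)$. Also $\E[\xi\mathbf 1_{\xi>t_0}]=\varphi(t_0)$, where $\varphi(\pm\infty)=0$. So \eqref{eq:bobkov} with $f=\Phi\circ g$ yields
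\begin{equation}\label{eq:three}
I\big(\E\,\Phi(U(\mathbf Z))\big)\le E_0+E_1+\varphi(t_0).
\end{equation}
We bound the last two terms using the standard estimates on the Mills ratio,
\begin{equation}\label{eq:mills}
\frac1{1+y}\le\frac{\Phi(-y)}{\varphi(y)}\le\sqrt{\frac\pi2}\wedge\frac1y,\qquad y\ge0 .
\end{equation}

\emph{Step 2: bound on $E_1$.} Let $\psi(t)=\varphi(t)\varphi(g(t))$, whose integral is $E_0$. For $t\ne0$, put $t'=t-\delta\operatorname{sign}(t)$. By \eqref{eq:incr}, $|g(t')|\le|g(t)|+D'$. Therefore
\[
\psi(t')\ge\psi(t)\exp\big(\delta|t|-D'|g(t)|-D^2\big)\ge\psi(t)\big(\delta|t|-D'|g(t)|-D^2\big).
\]
Multiply by $\Phi(-|g(t)|)/\varphi(g(t))$ and integrate in $t$. By \eqref{eq:mills} and $\int\psi(t')\,\dd t\le2E_0$,
\[
\delta E_1\le\big\{\sqrt{\pi/2}\,(2+D^2)+D'\big\}E_0\le3D^2E_0 .
\]
Thus $E_1\le3BD^3E_0$.

\emph{Step 3: bound on $\varphi(t_0)$.} We may assume that $t_0$ is finite. The numbers $g(t_0-\delta/2)\le0$ and $g(t_0+\delta/2)>0$ differ by at most $D'$, so one of them has absolute value at most $D'/2$. By monotonicity, $|g|\le D'/2$ on an open interval $\mathsf I$ of length $\delta/2$ with endpoint $t_0$. For $t\in\mathsf I$ we have $\varphi(t_0)\le\varphi(t)+\int_{\mathsf I}|\varphi'|$. Averaging over $\mathsf I$ and using \eqref{eq:mills},
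\[
\varphi(t_0)\le\int_{\mathsf I}\Big(\frac2\delta+|t|\Big)\varphi(t)\,\dd t\le\frac{2BD\,E_0+(1+D'/2)E_1}{\varphi(D'/2)}\le\frac{29}8\sqrt{2\pi}\,\e^{9/32}BD^4\e^{D^2/8}E_0 .
\]
The last inequality uses $2D\le D^4/4$ and $1+D'/2\le9D/8$. The numerical factor is less than $12.1$. Since $E_0+E_1\le1.6\,BD^4E_0$, the lemma follows from \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
It suffices to treat $\mu=\delta_x\Rg^k$, since these measures converge to $\pi_\gamma$ in total variation. For $\mathbf z=(z_1,\dots,z_j)\in\R^{jd}$, let $F_j(y,\mathbf z)$ be the value of $Y_j$ when $Y_0=y$ and $Z_i=z_i$.

\emph{Step 1: dependence on the noise.} Since $\T$ is $a$-Lipschitz, the Cauchy--Schwarz inequality shows that $F_j(y,\cdot)$ is Lipschitz with constant $\sigma(\gamma\sum_{i<j}a^{2i})^{1/2}=a^js_j$. By \eqref{eq:gauss},
\begin{equation}\label{eq:local}
\Rg^j(y,\A^{a^js_jt})\ge\Psi_t(\Rg^j(y,\A))\qquad\text{for }t\ge0,\ y\in\R^d,\ j\ge1 .
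\end{equation}
On the other hand, \textbf{H}1 implies $\norm{\T(y)-\T(y')}\le aR_1+(1-\gamma m)(\norm{y-y'}-aR_1)_+$. So the distances $r_i$ between two trajectories driven by $\mathbf z$ and $\mathbf z'$ satisfy
\[
(r_{i+1}-aR_1)_+\le(1-\gamma m)(r_i-aR_1)_++\sigma\sqrt\gamma\,\norm{z_{i+1}-z'_{i+1}} .
\]
Iterate this, and apply the Cauchy--Schwarz inequality with $\sum_{i\ge0}(1-\gamma m)^{2i}\le1/(\gamma m)$. For all $j$, we obtain
\begin{equation}\label{eq:coarse}
\norm{F_j(y,\mathbf z)-F_j(y',\mathbf z')}\le aR_1+\e^{-mj\gamma}\norm{y-y'}+\frac\sigma{\sqrt m}\norm{\mathbf z-\mathbf z'} .
\end{equation}

\emph{Step 2: choice of a final block of steps.} Let $n\ge1$ be the least integer with $a^{2n}\ge2+H$. Set
\[
D=\sqrt{8(1+H)},\qquad B=\frac\sigma{s_n\sqrt m},\qquad\Gamma=14BD^4\e^{D^2/8}.
\]
Then $D\ge2$, and $B\ge1$ by \eqref{eq:s}. Since $s^2/s_n^2\le1+1/(1+H)$, \eqref{eq:s-rel} gives $aR_1/s_n\le D$. Since $a^n\le a\sqrt{2(1+H)}$,
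\begin{equation}\label{eq:J}
a^ns_n\Gamma\le896\sqrt2\,\e\,\frac{a\sigma}{\sqrt m}(1+H)^{5/2}\e^H\le J .
\end{equation}
If $k\le n$, then $a^ks_k\le J$, and \eqref{eq:iso} follows from \eqref{eq:local}.

\emph{Step 3: the case $k>n$.} If $\A$ or its complement is Lebesgue-null, there is nothing to prove. Otherwise $u=\Phi^{-1}(\Rg^n(\cdot,\A))$ is finite, and it is $s_n^{-1}$-Lipschitz by \eqref{eq:short}. Let $U(\mathbf z)=u(F_{k-n}(x,\mathbf z))$. By \eqref{eq:coarse}, for every $t\in\R$ the function $U+t$ satisfies the hypothesis of Lemma~\ref{lem:coarse} with the above $D$ and $B$. Hence $G(t)=\Phi^{-1}(\E\,\Phi(U(\mathbf Z)+t))$ satisfies
\[
G'(t)=\frac{\E\,\varphi(U(\mathbf Z)+t)}{I\big(\E\,\Phi(U(\mathbf Z)+t)\big)}\ge\frac1\Gamma .
\]
By the Markov property, $\Phi(G(0))=\mu(\A)$. Integrate \eqref{eq:local}, with $j=n$ and $t=\Gamma\theta$, against $\delta_x\Rg^{k-n}$. Together with \eqref{eq:J}, this gives
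\[
\mu(\A^{J\theta})\ge\Phi(G(\Gamma\theta))\ge\Phi(G(0)+\theta)=\Psi_\theta(\mu(\A)).\qedhere
\]
\end{proof}

\end{document}
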